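\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathsf T}
\newcommand{\UU}{\mathsf U}
\newcommand{\vp}{v_p}
\newcommand{\Gp}{\Gamma_p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bdel}{\boldsymbol\delta}

\title{The sharp two-step supercongruence for an Ap\'ery-like sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

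\begin{document}
\maketitle

\begin{abstract}
Put
\[
G_n=\sum_{k=0}^n\binom{2k}{k}^2\binom{2n-2k}{n-k}4^{n-k}.
\]
Zheng recently proved Sun's conjecture that
$G_{(mp^r-1)/2}\equiv p^2G_{(mp^{r-2}-1)/2}\pmod{p^{2r-1}}$ for primes
$p\equiv3\pmod4$ and odd $m$. We show that this exponent is limited by a
missing power of $4$. For $p\ge7$,
\[
G_{(mp^r-1)/2}\equiv4^{m(p^r-p^{r-2})}p^2G_{(mp^{r-2}-1)/2}\pmod{p^{3r-2}},
\]
and one more power of $p$ is gained when $r$ is odd. We compute the leading
error term: these moduli are best possible precisely when $p$ does not divide
the Euler number $E_{p-3}$. At $p=3$ the best modulus is $3^{3r-3}$. We also
treat the primes $p\equiv1\pmod4$, and extend Zheng's congruence to a family
containing Sun's sequences $G^{(3)}_n$, $G^{(4)}_n$ and $G^{(6)}_n$. All of
these results come from one exact identity with a $2\times2$ matrix of
$p$-adic power series. No step relies on machine computation.
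\end{abstract}

\section{Introduction}

Let $G_n=\sum_{k=0}^n\binom{2k}{k}^2\binom{2n-2k}{n-k}4^{n-k}$. Zheng
\cite{Zheng} proved Conjecture~2.6 of Sun \cite{SunNew}, which asserts that
\begin{equation}\label{eq:zheng}
 G_{(mp^r-1)/2}\equiv p^2G_{(mp^{r-2}-1)/2}\pmod{p^{2r-1}}
\end{equation}
for primes $p\equiv3\pmod4$, positive odd $m$ and $r\ge2$. To state the sharp
form, put
\[
 \TT(N)=4^{1-N}G_{(N-1)/2}\quad(N\text{ odd}),\qquad
 \lambda_p=-\frac1{12}\lim_{k\to1/4}\ \sum_{0<j<k,\ p\nmid j}\frac1{j^2},
\]
where $k$ runs through positive integers tending $p$-adically to $1/4$.
The limit exists, and $\lambda_p\equiv E_{p-3}/3\pmod p$ for $p\ge5$
(Lemma~\ref{lem:lambda}). Here $1/\cosh x=\sum E_nx^n/n!$. We call a modulus
$p^k$ \emph{exact} if the congruence in question fails modulo $p^{k+1}$.

\begin{theorem}\label{thm:main}
For a prime $p\equiv3\pmod4$, a positive odd integer $m$ and $r\ge2$, the
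congruence
\begin{equation}\label{eq:main}
 G_{(mp^r-1)/2}\equiv4^{m(p^r-p^{r-2})}p^2G_{(mp^{r-2}-1)/2}
\end{equation}
holds modulo
\[
 p^{3r-2}\quad(p\ge7,\ r\text{ even}),\qquad
 p^{3r-1}\quad(p\ge7,\ r\text{ odd}),\qquad
 3^{3r-3}\quad(p=3).
\]
For $m=1$ and any given $r$, the modulus is exact if and only if $p=3$ or
$p\nmid E_{p-3}$.

In fact, for positive odd $M$ and $e=\vp(M)$,
\begin{align}
 \TT(p^2M)-p^2\TT(M)&\equiv\lambda_p(p^2-1)p^4M^2\,\TT(M)
   \pmod{p^{4e+5}}&&(p\ge7),\label{eq:leading}\\
 \TT(9M)-9\TT(M)&\equiv27M^2\,\TT(M)\pmod{3^{3e+4}}&&(p=3).
 \label{eq:leading3}
\end{align}
Moreover $\vp(\TT(M))\ge2\lceil e/2\rceil$ for $p\ge7$ and
$\vp(\TT(M))\ge e$ for $p=3$, with equality when $M=p^e$.
\end{theorem}

The theorem implies \eqref{eq:zheng}. It also improves that congruence as it
stands, without the power of $4$.

\begin{corollary}\label{cor:plain}
Let $p\equiv3\pmod4$. The congruence
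$G_{(mp^r-1)/2}\equiv p^2G_{(mp^{r-2}-1)/2}$ holds modulo $p^{2r}$ if $p\ge7$
and $r$ is odd, and modulo $p^{2r-1}$ otherwise. For $m=1$ and $p\ge7$ this
modulus is exact if and only if $2^{p-1}\not\equiv1\pmod{p^2}$. For $m=1$ and
$p=3$ it is exact for all $r\ge3$.
\end{corollary}

At the other odd primes a single step suffices. We write $\Gp$ for Morita's
gamma function.

\begin{theorem}\label{thm:split}
For a prime $p\equiv1\pmod4$, a positive odd integer $m$ and $r\ge1$,
\[
 \TT(mp^r)\equiv-\Gp(1/4)^4\,(1+\lambda_pm^2p^{2r})\,\TT(mp^{r-1})
 \pmod{p^{4r-1}}.
\]
\end{theorem}

The method applies to the whole family
\[
 \TT_\alpha(2n+1)=\sum_{k=0}^n\frac{(\alpha)_k^2}{k!^2}\,
 \frac{(1-\alpha)_{n-k}}{(n-k)!},\qquad \TT_{1/2}=\TT.
\]
By \cite[Thm.~3.1]{SunTwo}, $\TT_\alpha(2n+1)$ is Sun's polynomial $G_n(x)$
at $x=-\alpha$. His integer sequences $G_n^{(3)}$, $G_n^{(4)}$, $G_n^{(6)}$
are $27^n\TT_{1/3}(2n+1)$, $64^n\TT_{1/4}(2n+1)$ and $432^n\TT_{1/6}(2n+1)$.

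\begin{theorem}\label{thm:family}
Let $\alpha\in(0,1)$ be rational with denominator $q$, let $p\ge5$ be a prime
with $p\equiv\pm1\pmod q$, and let $\ell\in\{0,\ldots,p-1\}$ be the residue of
$-\alpha$. Let $m$ be a positive odd integer.
\begin{enumerate}
\item If $\ell$ is odd and $r\ge2$, then
$\TT_\alpha(mp^r)\equiv p^2\TT_\alpha(mp^{r-2})\pmod{p^{2r-1}}$.
\item If $\ell$ is even and $r\ge1$, then
\[
 \TT_\alpha(mp^r)\equiv(-1)^{(p+1)/2}\,\Gp\Bigl(\frac\alpha2\Bigr)^2
 \Gp\Bigl(\frac{1-\alpha}2\Bigr)^2\TT_\alpha(mp^{r-1})\pmod{p^{2r}}.
\]
\end{enumerate}
For $p\ge5$, the congruence \eqref{eq:zheng} also holds for $G^{(3)}$ if
$p\equiv2\pmod3$, for $G^{(4)}$ if $p\equiv5,7\pmod8$, and for $G^{(6)}$ if
$p\equiv3\pmod4$.
\end{theorem}

The exponent $3r-2$ does not extend to this family; see
Remark~\ref{rem:special}. One question about sharpness is left open. If
$\lambda_p\ne0$, then \eqref{eq:leading} determines the exact modulus in
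\eqref{eq:main} for $m=1$ and all $r>\vp(\lambda_p)+2$, even when
$p\mid E_{p-3}$. We do not prove that $\lambda_p\ne0$ for the primes dividing
$E_{p-3}$. By \cite{Mestrovic}, no such prime below $10^7$ is $3$ modulo $4$.

The closest earlier work is \cite{Zheng}. The value of $G_{(p-1)/2}$ modulo
$p^2$ is in \cite[Thm.~2.2]{SunNew}, and first-layer congruences for the other
three sequences are in \cite[Thm.~3.6]{SunTwo}. From \cite{Zheng} we take the
idea of a cancelled digit transfer acting on a two-dimensional quotient by a
cubic difference operator, and also a power-sum argument modulo $p$. Analytic
dependence of a Frobenius matrix on hypergeometric parameters is the theme of
Dwork's Boyarsky principle \cite{Dwork}. Deforming parameters until a
classical summation applies is a familiar device for truncated series; see
Long and Ramakrishna \cite{LR} and Pan, Tauraso and Wang \cite{PTW}.

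The proof has three ingredients. First, we transfer digits in the convolution
itself, whereas \cite{Zheng} uses its binomial transform. The divisors in the
polynomial reduction are then independent of the index, and we obtain an exact
matrix identity. Second, we shift the three hypergeometric factors
independently. On one line of shifts the matrix can be evaluated by Dixon's
formula. Third, at $\alpha=1/2$ the three factors can be permuted. This
symmetry removes the linear term of the matrix and carries the quadratic term
from the Dixon line to the line we need. In outline,
\[
 \begin{aligned}
 \text{integral weights}&\Longrightarrow
 \text{an exact matrix identity with symmetries}\\
 &\Longrightarrow\text{its expansion to second order}
 \Longrightarrow\text{descent}.
 \end{aligned}
\]

\section{The convolution and its Dixon companion}

Throughout, $p$ is an odd prime, $h=(p-1)/2$, and $\alpha\in(0,1)$ is a
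rational number whose denominator $q$ satisfies $p\equiv\pm1\pmod q$. If $p=3$
we take $\alpha=1/2$. Put $\alpha'=\alpha$ for the plus sign and
$\alpha'=1-\alpha$ for the minus sign. Then
\[
 p\alpha'=\alpha+\ell,\qquad \ell\in\{0,\ldots,p-1\},\qquad\alpha''=\alpha.
\]
Replacing $\alpha$ by $1-\alpha$ replaces $\ell$ by $p-1-\ell$, which has the
same parity. The generating function of $\TT_\alpha(2n+1)$ is
$(1-x)^{\alpha-1}{}_2F_1(\alpha,\alpha;1;x)$. Euler's transformation therefore
gives $\TT_{1-\alpha}=\TT_\alpha$, and so $\TT_{\alpha'}=\TT_\alpha$.

Set
\[
 (a_1,b_1)=(a_2,b_2)=(\alpha,1),\qquad(a_3,b_3)=(1/2,1/2+\alpha),
\]
so that $a_i+b_i=1+\alpha$. With shift variables $\bs=(s_1,s_2,s_3)$, define
\begin{gather*}
 P(t)=\prod_{i=1}^3(t+s_i+a_i),\qquad Q(t)=\prod_{i=1}^3(t+s_i+b_i-1),\\
 D_\alpha f=Q(t)f(t,\bs)-P(t)f(t+1,\bs),\qquad u_\alpha=2t+\alpha+s_1+s_2.
\end{gather*}
We use two lines of shifts, the \emph{convolution line} and the
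\emph{Dixon line}:
\[
 \bsig(N)=(0,0,-N/2),\qquad\bdel(N)=(0,-N,-N/2).
\]
For $N=2n+1\ge1$ and $\bs\in\{\bsig(N),\bdel(N)\}$, put
\[
 B^\alpha_k(\bs)=\frac{(1-\alpha)_n}{n!}\prod_{i=1}^3
 \frac{(a_i+s_i)_k}{(b_i+s_i)_k},\qquad
 \JJ^\alpha_{\bs}(f)=\sum_{k=0}^nB^\alpha_k(\bs)f(k,\bs).
\]
No denominator vanishes for $0\le k\le n$.

\begin{lemma}\label{lem:sums}
On both lines $\JJ^\alpha_{\bs}D_\alpha=0$. On the convolution line,
\[
 \JJ^\alpha_{\bsig(N)}(1)=\TT_\alpha(N)\in\Zp,\qquad
 \UU_\alpha(N):=\JJ^\alpha_{\bsig(N)}(u_\alpha)\in\Zp.
\]
On the Dixon line, with $\xi=\alpha/2$ and $\eta=(1-\alpha)/2$,
\begin{equation}\label{eq:dixon}
 \JJ^\alpha_{\bdel(N)}(1)=\frac{(1-\xi)_n(1-\eta)_n}{n!\,(1/2)_n},\qquad
 \JJ^\alpha_{\bdel(N)}(u_\alpha)=-\frac4\alpha\,
 \frac{(\xi)_{n+1}(\eta)_{n+1}}{n!\,(1/2)_n}.
\end{equation}
\end{lemma}
\begin{proof}
We have $B^\alpha_{k+1}Q(k+1)=B^\alpha_kP(k)$ for $0\le k<n$, and
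$Q(0)=P(n)=0$. Hence $\JJ^\alpha_{\bs}(D_\alpha f)$ telescopes to zero. On the
convolution line,
$B^\alpha_k=(\alpha)_k^2(1-\alpha)_{n-k}/(k!^2(n-k)!)$, which lies in $\Zp$
because $\alpha\in\Zp$.

For \eqref{eq:dixon} we use the terminating very-well-poised sum
\cite[Sec.~4.3]{Bailey}
\[
 \sum_{k=0}^n\frac{A+2k}{A}\,
 \frac{(A)_k(B)_k(C)_k(-n)_k}{k!\,(1+A-B)_k(1+A-C)_k(1+A+n)_k}
 =\frac{(1+A)_n}{(1+A-B)_n}\cdot\frac{(1+A-B-C)_n}{(1+A-C)_n}.
\]
Take $A=\alpha-N=-2(\eta+n)$ and $B=\alpha$, so that
$u_\alpha(k,\bdel(N))=A+2k$. After multiplication by $(1-\alpha)_n/n!$, the
left side is $\JJ^\alpha_{\bdel(N)}(1)$ for $C=A/2$, which is Dixon's case,
and $\JJ^\alpha_{\bdel(N)}(u_\alpha)/A$ for $C=(A+1)/2$. The first quotient on
the right is
\[
 \frac{(n+1-\alpha)_n}{(n+1)_n}=\frac{(\eta)_n(1-\xi)_n}{(1-\alpha)_n(1/2)_n}.
\]
The second is $(1-\eta)_n/(\eta)_n$ for $C=A/2$ and $(1+\xi)_n/(1-\xi)_n$ for
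$C=(A+1)/2$. This gives \eqref{eq:dixon}.
\end{proof}

\section{Integral digit transfer}

We recall the standard properties of $\Gp$ from \cite[Ch.~7]{Robert}. It is a
continuous map $\Zp\to\Zp^\times$ which preserves congruences modulo $p$, and
$\Gp(0)=1$. If $R(x)\in\{1,\ldots,p\}$ denotes the residue of $x$, then
\begin{gather}
 (x)_j=(-1)^j\frac{\Gp(x+j)}{\Gp(x)}
 \prod_{0\le i<j,\ p\mid x+i}(x+i),\label{eq:poch}\\
 \Gp(x)\Gp(1-x)=(-1)^{R(x)}.\label{eq:refl}
\end{gather}
The next lemma is what allows us to treat every odd prime by hand. An
equivalent formula for the derivatives of $\Gp$ is in \cite[Sec.~4]{PTW}.

\begin{lemma}\label{lem:W}
For $x\in\Zp$ there is a unique series $W_x\in1+z\Zp[[z]]$ with
\[
 \Gp(x+z)=\Gp(x)\Gp(z)W_x(z)\qquad(z\in p\Zp).
\]
It is the coefficientwise limit of $\prod_{0<j<k,\ p\nmid j}(1+z/j)$ as
positive integers $k$ tend to $x$. Its class modulo $(p,z^{p-1})$ depends only
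on $x$ modulo $p$, and $W_{1-x}(z)W_x(-z)=1$.
\end{lemma}
\begin{proof}
A series in $\Zp[[z]]$ is determined by its values on $p\Zp$, which gives
uniqueness. For $x=k$ the stated product works, by \eqref{eq:poch}. The ring
$\Zp[[z]]$ is compact for coefficientwise convergence, and evaluation at
$z\in p\Zp$ is continuous. Every limit point of the products as $k\to x$
satisfies the identity, so the products converge to a series $W_x$ with the
required property. Modulo $p$, each complete block of $p-1$ factors is
$1-z^{p-1}$. The last identity follows from \eqref{eq:refl} and its
consequence $\Gp(z)\Gp(-z)=1$ for $z\in p\Zp$.
\end{proof}

In particular, every quotient $\Gp(x+z)/\Gp(y+z)$ is a unit of $\Zp[[z]]$.

Let $a_i',b_i'$ be the parameters belonging to $\alpha'$. Then
$pa_i'=a_i+\mu_i$ and $pb_i'=b_i+\nu_i$, where
\[
 (\mu_1,\nu_1)=(\mu_2,\nu_2)=(\ell,p-1),\qquad(\mu_3,\nu_3)=(h,h+\ell).
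\]
Note that $\mu_i+\nu_i=p-1+\ell$. As digits we take the set
\[
 I=\{d\in\mathbb Z:|2d-\ell|\le p\},
\]
with multiplicity $\epsilon_d=1/2$ if $|2d-\ell|=p$ and $\epsilon_d=1$
otherwise. Each residue class modulo $p$ then has total multiplicity one. The
set $I$ is stable under $d\mapsto\ell-d$ and contains $0$ and $h$. Every
$d\in I$ satisfies
\begin{equation}\label{eq:range}
 -h\le d\le p-1,\qquad-p<d-\mu_i\le p,\qquad-2p<d-\nu_i\le0.
\end{equation}
Writing $[\,\cdot\,]$ for the indicator of a condition, define the weights
\[
 w_{i,d}(z)=\frac{\Gp(z+a_i+d)}{\Gp(z+b_i+d)}\,
 (z+pa_i')^{[d>\mu_i]}\,(z+pb_i'-p)^{[d\le\nu_i-p]}\in\Zp[[z]].
\]

\begin{lemma}\label{lem:weights}
For $d\in I$ and $m_i=\nu_i-\mu_i$,
\begin{gather}
 w_{i,\ell-d}(-z-p\alpha')=(-1)^\ell w_{i,d}(z),\label{eq:wrefl}\\
 w_{i,d}(z)\equiv(-1)^{m_i}(z+b_i+d)_{m_i}\pmod{(p,z^{p-1})}.\label{eq:wmodp}
\end{gather}
\end{lemma}
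\begin{proof}
We omit the index $i$. The gamma quotient on the left of \eqref{eq:wrefl} is
$\Gp(1-z-b-d)/\Gp(1-z-a-d)$. By \eqref{eq:range},
\[
 R(a+d)=d-\mu+p-p[d>\mu],\qquad R(b+d)=d-\nu+p+p[d\le\nu-p].
\]
So \eqref{eq:refl} turns this quotient into the one in $w_d(z)$, multiplied by
$(-1)^{\ell+[d>\mu]+[d\le\nu-p]}$. The substitution also interchanges the two
linear factors, together with their exponents, and changes the sign of each.
This proves \eqref{eq:wrefl}.

Since $a\equiv b+m\pmod p$, Lemma~\ref{lem:W} allows us to replace $a$ by $b+m$
in the gamma quotient modulo $(p,z^{p-1})$. By \eqref{eq:poch}, the result is
$(-1)^m(z+b+d)_m$ with the factors $z+b+d+j$ for which $d+j\equiv\nu\pmod p$
removed. By \eqref{eq:range}, the value $d+j=\nu$ occurs exactly when $d>\mu$,
the value $d+j=\nu-p$ occurs exactly when $d\le\nu-p$, and no other value in
this class occurs. The linear factors of $w_d$ restore the removed factors
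modulo $p$.
\end{proof}

Let $\RR=\Zp[[pt,ps_1,ps_2,ps_3]]$ be the ring of series in $t,\bs$ whose
coefficients of total degree $j$ lie in $p^j\Zp$. We give it the Gauss norm,
that is, the maximum of the absolute values of the coefficients. Polynomials
are dense in $\RR$, and affine substitutions with coefficients in $\Zp$ act
continuously on it. Define $T:\Zp[t,\bs]\to\RR$ by
\[
 (Tf)(t,\bs)=\frac1{\Gp(\alpha)}\sum_{d\in I}\epsilon_d\,
 f(pt+d,p\bs)\prod_{i=1}^3w_{i,d}(pt+ps_i).
\]

\begin{lemma}[Endpoints on both lines]\label{lem:endpoints}
If $M$ is a positive odd integer and $\bs\in\{\bsig(M),\bdel(M)\}$, then
\[
 \JJ^{\alpha'}_{\bs}(Tf)=W_\alpha(ps_2)\,\JJ^\alpha_{p\bs}(f).
\]
\end{lemma}
\begin{proof}
Write $M=2n+1$ and $L=pn+h$, so that $pM=2L+1$. Let $0\le k\le n$ and $d\in I$,
and suppose first that $j=pk+d$ lies in $[0,L]$. By \eqref{eq:range}, the
factors of $(a_i+ps_i)_j$ divisible by $p$ are
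\[
 p(a_i'+s_i+x),\qquad0\le x<k+[d>\mu_i],
\]
and those of $(b_i+ps_i)_j$ are
\[
 p(b_i'+s_i+x),\qquad-[\nu_i\ge p]\le x<k-[d\le\nu_i-p].
\]
Thus \eqref{eq:poch} gives
\begin{equation}\label{eq:digit}
 \frac{(a_i'+s_i)_k}{(b_i'+s_i)_k}\,w_{i,d}(pk+ps_i)
 =w_{i,0}(ps_i)\,\frac{(a_i+ps_i)_j}{(b_i+ps_i)_j}.
\end{equation}
Since $w_{3,h}(-p/2)=1/\Gp(\alpha)$, the case $i=3$, $k=n$, $d=h$ reads
\[
 \frac{(1-\alpha)_L}{L!}=\Gp(\alpha)\,w_{3,0}(ps_3)\,\frac{(1-\alpha')_n}{n!}.
\]
Also $w_{1,0}=w_{2,0}=-\Gp(\alpha)W_\alpha$ and $s_1=0$. Multiplying the three
identities \eqref{eq:digit}, we obtain
\[
 \frac{B_k^{\alpha'}(\bs)}{\Gp(\alpha)}\prod_{i=1}^3w_{i,d}(pk+ps_i)
 =W_\alpha(ps_2)\,B_j^\alpha(p\bs).
\]
If $pk+d<0$, then $k=0$ and $d<0$, and $w_{1,d}(0)=0$. If $pk+d>L$, then $k=n$
and $d>h$, and $w_{3,d}(-p/2)=0$. These pairs therefore contribute nothing.
Finally, if $0\le j\le L$ and $d\in I$ is congruent to $j$, then
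$0\le(j-d)/p\le n$ by \eqref{eq:range}. So each $j$ is counted with total
multiplicity one.
\end{proof}

\section{The transfer matrix and its symmetries}

In this section $D=D_{\alpha'}$, and $P,Q$ belong to $\alpha'$. The polynomial
$Q-P$ has total degree two, and its coefficient of $t^2$ is $-1-\alpha'$. Hence
\begin{equation}\label{eq:pivot}
 D(t^j)=-(j+1+\alpha')t^{j+2}+\cdots,
\end{equation}
where the omitted terms are integral, of degree at most $j+1$ in $t$, and of
total degree at most $j+2$. The leading coefficient does not involve $\bs$.
Therefore
\begin{equation}\label{eq:split}
 \Qp[t,\bs]=D\Qp[t,\bs]\oplus\bigl(\Qp[\bs]+\Qp[\bs]t\bigr).
\end{equation}
Let $\Pi$ be the projection onto the second summand. It is $\Qp[\bs]$-linear.
Induction using \eqref{eq:pivot} shows that $\Pi$ does not increase total
degree and that $p^{\beta_j}\Pi(t^j)$ is integral, where
\[
 \beta_0=0,\qquad\beta_j=\vp\bigl((1+\alpha')_{j-1}\bigr)\quad(j\ge1).
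\]

\begin{lemma}[Denominators]\label{lem:beta}
We have $j-\beta_j\to\infty$. Further, $\beta_j\le1$ for $j\le p-1$, and
$j-\beta_j\ge p-2$ for $j\ge p-1$. If $p=3$, then $j-\beta_j\ge2$ for $j\ge3$.
\end{lemma}
\begin{proof}
Let $j\ge2$. As $q\le p+1$, the positive integers $q(\alpha'+i)$ with
$1\le i<j$ are less than $j(p+1)$. At most $\lfloor(j-2)/p^k\rfloor+1$ of them
are divisible by $p^k$. Hence
\[
 \beta_j\le\vp((j-2)!)+\lfloor\log_p(j(p+1))\rfloor,
\]
which is at most $1$ for $j\le p-1$. For $j\ge p$ we get
\[
 j-\beta_j\ge j-\frac{j-2}{p-1}-\log_p(j(p+1)).
\]
The right side increases to infinity. Its value at $j=p$ is
$p-3+1/(p-1)-\log_p(1+1/p)$, which exceeds $p-3$. For $p=3$ we have
$\beta_j=v_3((2j)!)-v_3(j!)\le j-1-v_3(j!)$, and the last claim follows.
\end{proof}

For $F\in\RR$ with homogeneous components $F_j$, put $\Pi F=\sum_j\Pi F_j$. If
all coefficients of $F$ are divisible by $p^K$, then those of $\Pi F_j$ have
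valuation at least $\max(j,K)-\beta_j$. So the sum converges in the Tate
algebra $\Qp\langle t,\bs\rangle$, and $\Pi$ is continuous on $\RR$. Define the
$2\times2$ matrix $\Phi_\alpha(\bs)$ over $\Qp\langle\bs\rangle$ by
\[
 \begin{pmatrix}\Pi T1\\ \Pi Tu_\alpha\end{pmatrix}
 =\Phi_\alpha(\bs)\begin{pmatrix}1\\u_{\alpha'}\end{pmatrix},
\]
and put $\Psi_\alpha(M)=\Phi_\alpha(\bsig(M))$.

\begin{proposition}[Exact transfer]\label{prop:exact}
If $M$ is a positive odd integer and $\bs\in\{\bsig(M),\bdel(M)\}$, then
\begin{equation}\label{eq:exact}
 W_\alpha(ps_2)\begin{pmatrix}\JJ^\alpha_{p\bs}(1)\\
 \JJ^\alpha_{p\bs}(u_\alpha)\end{pmatrix}
 =\Phi_\alpha(\bs)\begin{pmatrix}\JJ^{\alpha'}_{\bs}(1)\\
 \JJ^{\alpha'}_{\bs}(u_{\alpha'})\end{pmatrix}.
\end{equation}
In particular,
\begin{equation}\label{eq:step}
 \begin{pmatrix}\TT_\alpha(pM)\\ \UU_\alpha(pM)\end{pmatrix}
 =\Psi_\alpha(M)\begin{pmatrix}\TT_{\alpha'}(M)\\ \UU_{\alpha'}(M)\end{pmatrix}.
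\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sums}, $\JJ^{\alpha'}_{\bs}\Pi=\JJ^{\alpha'}_{\bs}$ on
polynomials. The functional $\JJ^{\alpha'}_{\bs}$ is a finite combination of
evaluations at points of $\Zp^4$, so the equality extends to $\RR$ by
continuity. Now apply Lemma~\ref{lem:endpoints}.
\end{proof}

For $p\ge5$ put $\rho_j=\min(j,p-2)$. For $p=3$ put $\rho_0=0$,
$\rho_1=\rho_2=1$, and $\rho_j=2$ for $j\ge3$.

\begin{proposition}[Coefficient bounds]\label{prop:bounds}
If $f\in\Zp[t,\bs]$ has degree at most one in $t$, then the coefficients of
total degree $j$ in $\Pi Tf$ have valuation at least $\rho_j$. Consequently,
the coefficients of degree $j$ in $\Phi_\alpha$ have valuation at least
$\rho_j$ in the first column and at least $\rho_{j+1}$ in the second.
\end{proposition}
\begin{proof}
Put $F=Tf$. Since $\rho_j$ is nondecreasing and $\Pi$ does not increase degree,
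it suffices to show that $p^{\rho_j}$ divides $\Pi F_j$. The lower bound
$j-\beta_j$ settles this when $p=3$ or $j\ge p-1$. If $\ell=0$, then $p$ divides
the numerator of $\alpha$. In that case $q=p+1$ and $\alpha'=1/(p+1)$, so
$\beta_j=0$ for $j\le p-1$, and the same bound suffices.

Now let $\ell\ge1$ and $j\le p-2$. We adapt the power-sum argument of
\cite[App.~A]{Zheng}. View $F$ as a series in $z=pt$ and $\mathbf y=p\bs$. By
\eqref{eq:wmodp}, modulo $p$ and terms of total degree at least $p-1$, it is a
constant multiple of
\[
 \sum_{d\in\mathbb F_p}g(z+d),\qquad
 g(x)=f(x,\mathbf y)\prod_{i=1}^3(x+y_i+b_i)_{m_i}.
\]
The degree of $g$ in $x$ is at most $1+2(p-1-\ell)+\ell\le2p-2$. For
$k\le2p-2$, the sum
\[
 \sum_{d\in\mathbb F_p}(z+d)^k=-\sum_{0<i\le k,\ p-1\mid i}\binom kiz^{k-i}
\]
is constant, because $p\mid\binom k{p-1}$ for $p\le k\le2p-2$. So every
monomial of $F_j$ that involves $t$ has its coefficient in $p^{j+1}\Zp$. On
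these monomials $\Pi$ loses at most one power of $p$, by Lemma~\ref{lem:beta}.
It fixes the other monomials. Hence $p^j$ divides $\Pi F_j$.

Passing from the variable $t$ to $u_{\alpha'}$ is an invertible affine
substitution over $\Zp$. It preserves these bounds, and the last assertion
follows.
\end{proof}

When $\alpha=1/2$ we drop the subscript $\alpha$, and we also use a centred
basis. Put
\begin{gather*}
 \kappa(\bs)=\frac{2s_3-s_1-s_2}3,\qquad
 \widetilde u=u+\kappa(\bs)=2t+\frac12+\frac23(s_1+s_2+s_3),\\
 S(\bs)=\begin{pmatrix}1&0\\\kappa(\bs)&1\end{pmatrix},\qquad
 \widetilde\Phi(\bs)=S(p\bs)\Phi(\bs)S(\bs)^{-1}.
\end{gather*}
Extend $T$ and $\Pi$ linearly over $\Qp$. Since $T\kappa=p\kappa\,T1$, the
matrix $\widetilde\Phi$ expresses $\Pi T1$ and $\Pi T\widetilde u$ in terms of
$1$ and $\widetilde u$. For $p\ge5$ the polynomial $\widetilde u$ is integral,
so the bounds of Proposition~\ref{prop:bounds} hold for $\widetilde\Phi$ too.

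\begin{proposition}[Symmetries]\label{prop:symmetry}
The matrix $\Phi_\alpha$ is invariant under $\bs\mapsto\bs+(c,c,c)$ for
$c\in\Zp$, and under interchange of $s_1$ and $s_2$. Its entries satisfy
\begin{equation}\label{eq:parity}
 \Phi_{\alpha,jk}(-\bs)=(-1)^{\ell+j+k}\,\Phi_{\alpha,jk}(\bs).
\end{equation}
For $\alpha=1/2$, the matrix $\widetilde\Phi$ has the same properties and is
invariant under all permutations of $s_1,s_2,s_3$.
\end{proposition}
\begin{proof}
An affine substitution over $\Zp$ that preserves both summands of
\eqref{eq:split} commutes with $\Pi$ on polynomials, and hence on $\RR$.

The translation $(t,\bs)\mapsto(t-c,\bs+(c,c,c))$ and the interchange of $s_1$
and $s_2$ commute with $D$. They fix $u_{\alpha'}$, $T1$ and $Tu_\alpha$. This
proves the first two assertions.

Let $\iota f=f(-t-\alpha',-\bs)$. Then $\iota P=-Q$ and $\iota Q=-P$, so
$\iota Df=Dg$ with $g=f(1-t-\alpha',-\bs)$. Thus $\iota$ commutes with $\Pi$.
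We have $\iota u_{\alpha'}=-u_{\alpha'}$. Replacing $d$ by $\ell-d$ in the
definition of $T$ and using \eqref{eq:wrefl}, we find
\[
 \iota T1=(-1)^\ell T1,\qquad\iota Tu_\alpha=-(-1)^\ell Tu_\alpha.
\]
This gives \eqref{eq:parity}.

For $\alpha=1/2$ the same arguments apply to $\widetilde u$. In this case
$a_i,b_i,\mu_i,\nu_i$ do not depend on $i$. Every permutation of the shifts
therefore commutes with $D$ and $T$, and it fixes $\widetilde u$.
\end{proof}

\section{The exact matrix on the Dixon line}

Keep $\xi=\alpha/2$ and $\eta=(1-\alpha)/2$. Put $y=pM/2$ and
\begin{gather*}
 \gamma=(-1)^{h+\ell+1}\,\Gp(\xi)^2\Gp(\eta)^2,\\
 \phi_1=\frac{W_\alpha(-2y)W_\xi(y)W_\eta(y)}{W_{1/2}(y)},\qquad
 \phi_2=\frac{W_\alpha(-2y)W_{1-\xi}(y)W_{1-\eta}(y)}{W_{1/2}(y)}.
\end{gather*}
The unit $\gamma$ is the same for $\alpha$ and $\alpha'$. Both $\phi_1$ and
$\phi_2$ have constant term $1$.

\begin{proposition}\label{prop:dixon}
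As power series in $M$,
\[
 \Phi_\alpha(\bdel(M))=
 \begin{pmatrix}\gamma\phi_1&0\\0&\dfrac{\alpha'p^2}{\alpha\gamma}\phi_2
 \end{pmatrix}\quad(\ell\text{ even}),\qquad
 \Phi_\alpha(\bdel(M))=
 \begin{pmatrix}0&-\dfrac{\alpha'\gamma p^2}4\phi_1\\
 -\dfrac4{\alpha\gamma}\phi_2&0\end{pmatrix}\quad(\ell\text{ odd}).
\]
The series $\phi_1$ and $\phi_2$ are even in $M$.
\end{proposition}
\begin{proof}
By translation, $\Phi_\alpha(\bdel(M))=\Phi_\alpha(M/2,-M/2,0)$. Interchanging
$s_1$ and $s_2$ shows that this matrix is even in $M$. By \eqref{eq:parity},
its entries with $\ell+j+k$ odd are also odd in $M$, so they vanish. For a
positive odd integer $M=2n+1$, the identity \eqref{eq:exact} now expresses
each remaining entry as $W_\alpha(-2y)$ times a quotient of two of the nonzero
sums \eqref{eq:dixon}. These values determine the power series, so it remains
to compute them.

Put $L=pn+h=y-1/2$, $\xi'=\alpha'/2$, $\eta'=(1-\alpha')/2$, and
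\[
 X=p^{2n}(1-\xi')_n(1-\eta')_n,\qquad Y=p^{2n+2}(\xi')_{n+1}(\eta')_{n+1}.
\]
Suppose that $px^*=x+o$ with $x^*\in\Zp$ and $0\le o<p$. If $o\le h$, the
factors of $(1-x)_L$ and of $(x)_{L+1}$ that are divisible by $p$ have products
$p^n(1-x^*)_n$ and $p^{n+1}(x^*)_{n+1}$. If $o>h$, the products are
$p^{n+1}(1-x^*)_{n+1}$ and $p^n(x^*)_n$. We apply this to $x=\xi$ and $x=\eta$,
using
\begin{align*}
 p\xi'&=\xi+\ell/2,&p\eta'&=\eta+h-\ell/2&&(\ell\text{ even}),\\
 p(1-\eta')&=\xi+(p+\ell)/2,&p(1-\xi')&=\eta+(2p-1-\ell)/2&&(\ell\text{ odd}).
\end{align*}
Both offsets are at most $h$ in the first case, and both exceed $h$ in the
second. In each case their sum has the parity of $h+\ell$. So \eqref{eq:refl}
gives
\[
 \Gp(\xi)\Gp(1-\xi)\Gp(\eta)\Gp(1-\eta)=(-1)^{h+\ell}.
\]
Using $\xi+\eta=1/2$, \eqref{eq:poch} and Lemma~\ref{lem:W}, we obtain
\begin{align*}
 (1-\xi)_L(1-\eta)_L&=-\gamma\,\Gp(y)^2W_\xi(y)W_\eta(y)\,Z_1,\\
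 (\xi)_{L+1}(\eta)_{L+1}&=-\gamma^{-1}\Gp(y)^2W_{1-\xi}(y)W_{1-\eta}(y)\,Z_2,\\
 L!\,(1/2)_L&=-\Gp(y)^2W_{1/2}(y)\,p^{2n}n!\,(1/2)_n,
\end{align*}
where $(Z_1,Z_2)=(X,Y)$ for even $\ell$ and $(Z_1,Z_2)=(Y,X)$ for odd $\ell$.
Substitution in \eqref{eq:dixon} gives the stated entries.
\end{proof}

\begin{lemma}\label{lem:lambda}
The limit defining $\lambda_p$ exists, and
$W_{1/4}(y)W_{1/4}(-y)=1+12\lambda_py^2+O(y^4)$. One has
$\lambda_p\equiv E_{p-3}/3\pmod p$ for $p\ge5$, and
$-12\lambda_3\equiv1\pmod3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:W}, $W_{1/4}(y)W_{1/4}(-y)$ is the limit of
$\prod_{0<j<k,\ p\nmid j}(1-y^2/j^2)$. This proves the first sentence.

Let $p\ge5$. A complete block of terms $j^{-2}$ has sum zero modulo $p$, so
$-12\lambda_p\equiv\sum_{0<j<R(1/4)}j^{-2}$. Here $R(1/4)=(p+1)/4$ if $h$ is
odd, and $R(1/4)=(3p+1)/4$ if $h$ is even. In the second case we pass to the
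complementary range and replace $j$ by $p-j$. In both cases
\[
 -12\lambda_p\equiv(-1)^h\sum_{0<j<p/4}j^{-2}\cdot(-1)\pmod p.
\]
Lehmer's congruence $\sum_{0<j<p/4}j^{-2}\equiv(-1)^h4E_{p-3}\pmod p$
\cite{Lehmer} now gives $-12\lambda_p\equiv-4E_{p-3}$.

For $p=3$, take $k\equiv1/4\equiv7\pmod9$. The sum has $2(k-1)/3\equiv1\pmod3$
terms, each congruent to $1$.
\end{proof}

For $\alpha=1/2$ we have $\ell=h$ and $\gamma=-\Gp(1/4)^4$. Put
\[
 c=-\gamma/8,\qquad\widetilde\Psi(M)=\widetilde\Phi(\bsig(M)),\qquad
 \widetilde\UU(N)=\UU(N)-\frac N3\TT(N).
\]
Then \eqref{eq:step} remains true with $\widetilde\Psi$ and $\widetilde\UU$ in
place of $\Psi$ and $\UU$.

\begin{proposition}[Second-order expansion]\label{prop:jet}
Let $\alpha=1/2$. Modulo $M^3$ in $\Qp[[M]]$,
\begin{align*}
 \widetilde\Psi(M)&\equiv
 \begin{pmatrix}\gamma(1+\lambda_pp^2M^2)&0\\
 0&p^2\gamma^{-1}(1-\lambda_pp^2M^2)\end{pmatrix}&&(p\equiv1\bmod4),\\
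 \widetilde\Psi(M)&\equiv
 \begin{pmatrix}0&cp^2(1+\lambda_pp^2M^2)\\
 c^{-1}(1-\lambda_pp^2M^2)&0\end{pmatrix}&&(p\equiv3\bmod4).
\end{align*}
\end{proposition}
\begin{proof}
Since $\phi_1$ is even and $W_{1/2}(z)W_{1/2}(-z)=1$, we have
\[
 \phi_1(y)^2=\phi_1(y)\phi_1(-y)=W_{1/4}(y)^2W_{1/4}(-y)^2.
\]
Comparing constant terms gives
\[
 \phi_1=W_{1/4}(y)W_{1/4}(-y)=1+3\lambda_pp^2M^2+O(M^4).
\]
In the same way, $\phi_2=W_{3/4}(y)W_{3/4}(-y)=1/\phi_1$. On the Dixon line
$\kappa=0$, so Proposition~\ref{prop:dixon} also evaluates $\widetilde\Phi$
there.

By Proposition~\ref{prop:symmetry}, the operator
$\sum_i\partial/\partial s_i$ annihilates $\widetilde\Phi$. Each homogeneous
component of each entry is therefore a symmetric, translation-invariant
polynomial. Such a polynomial is zero in degree one. In degree two it is a
multiple of $\sum_{i<j}(s_i-s_j)^2$. This form equals $3M^2/2$ at $\bdel(M)$
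and $M^2/2$ at $\bsig(M)$. Passing from the Dixon line to the convolution line
thus keeps the constant term and divides the quadratic term by $3$.
\end{proof}

From now on $\OO=\Zp\langle M\rangle$ is the ring of integral power series
whose coefficients tend to zero. When $M$ is specialized to a positive odd
integer, we write $e=\vp(M)$.

\section{The prime three}\label{sec:three}

At $p=3$ the centred basis is not integral. We use it for the terms of low
degree, and take the bounds for the other terms from the original basis.

Since $\kappa(\bsig(M))=-M/3$, Proposition~\ref{prop:jet} gives
\[
 \Psi(M)=\begin{pmatrix}1&0\\M&1\end{pmatrix}\widetilde\Psi(M)
 \begin{pmatrix}1&0\\-M/3&1\end{pmatrix}
 \equiv\begin{pmatrix}-3cM&9c\\c^{-1}&9cM\end{pmatrix}\pmod{M^2}.
\]
Together with Proposition~\ref{prop:bounds} and \eqref{eq:parity}, this yields
\begin{equation}\label{eq:psi3}
 \Psi(M)\in\begin{pmatrix}-3cM+9M^3\OO&9c+9M^2\OO\\
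 c^{-1}+3M^2\mathbb Z_3+9M^4\OO&9M\OO\end{pmatrix}.
\end{equation}
Let $(F_1,F_2)$ be the first row of $\Psi(3M)\Psi(M)$. The first row of
$\Psi(3M)$ is congruent to $(-9cM,9c)$ modulo $81\OO$. By \eqref{eq:psi3}, all
coefficients of $F_1$ and $F_2$ of degree at least three are therefore
divisible by $81$.

On the other hand, $(F_1,F_2)$ is also the first row of
$\widetilde\Psi(3M)\widetilde\Psi(M)S(\bsig(M))$. By
Proposition~\ref{prop:jet},
\[
 (F_1,F_2)\equiv(9+648\lambda_3M^2,\ 0)\pmod{M^3}.
\]
Lemma~\ref{lem:lambda} gives $648\lambda_3\equiv-54\equiv27\pmod{81}$.
Applying \eqref{eq:step} twice, we find
\begin{equation}\label{eq:two3}
 \TT(9M)\in(9+27M^2+81M^2\mathbb Z_3)\,\TT(M)+81M^3\mathbb Z_3.
\end{equation}

The bound $v_3(\TT(M))\ge e$ is trivial for $e=0$. For $e=1$ it follows from
the first row of \eqref{eq:psi3}. By \eqref{eq:two3}, the bound passes from $M$
to $9M$, and so does equality in it. Equality holds for $\TT(1)=1$ and
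$\TT(3)=3/4$, hence for every power of $3$. Now \eqref{eq:two3} gives
\eqref{eq:leading3}.

It follows that $v_3(\TT(9M)-9\TT(M))\ge3e+3$, with equality for $M=3^e$.
Taking $M=3^{r-2}m$ and multiplying by $4^{9M-1}$ proves
Theorem~\ref{thm:main} for $p=3$.

\section{Descent and proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p\ge7$]
Here $\rho_j\ge\min(j,5)$. Propositions~\ref{prop:bounds}
and~\ref{prop:jet}, with the parity relation \eqref{eq:parity}, give
\begin{equation}\label{eq:psi7}
 \widetilde\Psi(M)\in\begin{pmatrix}
 p^3M^3\OO&cp^2(1+\lambda_pp^2M^2)+p^5M^4\OO\\
 c^{-1}(1-\lambda_pp^2M^2)+p^4M^4\OO&p^4M^3\OO\end{pmatrix}.
\end{equation}
We claim that
\begin{equation}\label{eq:vals}
 \vp(\TT(M))\ge2\lceil e/2\rceil,\qquad
 \vp(\widetilde\UU(M))\ge2\lfloor e/2\rfloor,
\end{equation}
with equality in both when $M=p^e$. For $e=0$ this follows from integrality
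and from $\TT(1)=1$, $\widetilde\UU(1)=1/6$. By \eqref{eq:psi7},
\[
 \TT(pM)\in p^2\Zp^\times\,\widetilde\UU(M)+p^3\Zp\,\TT(M),\qquad
 \widetilde\UU(pM)\in\Zp^\times\,\TT(M)+p^4\Zp\,\widetilde\UU(M).
\]
Assume \eqref{eq:vals} for $M$. In each of these two expressions, the bound
for the first term is the one claimed for $pM$, and the bound for the second
term is strictly larger. The claim follows by induction.

By \eqref{eq:psi7}, the first row of $\widetilde\Psi(pM)\widetilde\Psi(M)$
lies in
\[
 \bigl(p^2+\lambda_p(p^2-1)p^4M^2+p^6M^4\OO,\quad p^6M^3\OO\bigr).
\]
Apply this row to the column with entries $\TT(M)$ and $\widetilde\UU(M)$. By
\eqref{eq:vals}, the two remainders have valuation at least $4e+6$ and
$3e+6+(e-1)$. This proves \eqref{eq:leading}.

Put $k_e=2e+4+2\lceil e/2\rceil$. Then $k_e$ increases with $e$, and
$k_e<4e+5$. By \eqref{eq:leading} and \eqref{eq:vals},
\begin{equation}\label{eq:ke}
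 \vp\bigl(\TT(p^2M)-p^2\TT(M)\bigr)\ge k_e.
\end{equation}
For $M=p^e$, equality holds exactly when $\lambda_p$ is a unit, that is, when
$p\nmid E_{p-3}$. Finally, $k_{r-2}$ is $3r-2$ for even $r$ and $3r-1$ for odd
$r$. Take $M=mp^{r-2}$ and multiply by $4^{p^2M-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plain}]
For $M=mp^{r-2}$,
\begin{equation}\label{eq:untwist}
 G_{(p^2M-1)/2}-p^2G_{(M-1)/2}
 =4^{p^2M-1}\bigl(\TT(p^2M)-p^2\TT(M)\bigr)
 +p^2\bigl(4^{(p^2-1)M}-1\bigr)G_{(M-1)/2}.
\end{equation}
Lifting the exponent gives $\vp(4^{(p^2-1)M}-1)=e+\vp(2^{p-1}-1)$.

Let $p\ge7$. The last term of \eqref{eq:untwist} has valuation at least
$e+3+2\lceil e/2\rceil$. For $M=p^e$, equality holds exactly when
$\vp(2^{p-1}-1)=1$. By \eqref{eq:ke}, the valuation of the other term exceeds
this bound. At $e=r-2$ the bound is $2r-1$ for even $r$ and $2r$ for odd $r$.

Let $p=3$. The last term has valuation at least $2e+3$, with equality for
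$M=3^e$. The other term has valuation at least $3e+3$, which is larger when
$e\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Here $\rho_j\ge\min(j,3)$. The two lines of shifts meet at the origin, so
Proposition~\ref{prop:dixon} gives $\Psi_\alpha(0)$. We combine this with
Proposition~\ref{prop:bounds} and \eqref{eq:parity}. The inductions below
treat $\alpha$ and $\alpha'$ together.

If $\ell$ is even, then
\[
 \Psi_\alpha(M)\in\begin{pmatrix}\gamma+p^2M^2\OO&p^2M\OO\\
 pM\OO&p\OO\end{pmatrix}.
\]
By induction on $e$, the second row gives $\UU_\alpha(M)\in p^e\Zp$. Since
$\TT_{\alpha'}=\TT_\alpha$, the first row then gives
$\TT_\alpha(pM)\equiv\gamma\TT_\alpha(M)\pmod{p^{2e+2}}$. This is part~2.

If $\ell$ is odd, then $\alpha$ and $\alpha'$ are units, and
\begin{equation}\label{eq:psiodd}
 \Psi_\alpha(M)\in\begin{pmatrix}pM\Zp+p^3M^3\OO&-\alpha'\gamma p^2/4+p^3M^2\OO\\
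 -4/(\alpha\gamma)+p^2M^2\OO&p^2M\OO\end{pmatrix}.
\end{equation}
Induction gives $\vp(\TT_\alpha(M))\ge e$ and $\vp(\UU_\alpha(M))\ge e-1$. The
first row of $\Psi_\alpha(pM)\Psi_{\alpha'}(M)$ lies in
$(p^2+p^3M^2\OO,\ p^4M\OO)$. Hence
$\TT_\alpha(p^2M)\equiv p^2\TT_\alpha(M)\pmod{p^{2e+3}}$, which is part~1.

For $\alpha=1/3,1/4,1/6$, every prime $p\ge5$ is $\pm1$ modulo $q$, and $\ell$
is odd exactly in the classes listed in the theorem. For $b=27,64,432$ we have
$\vp(b^{(p^2-1)M/2}-1)\ge e+1$. The analogue of \eqref{eq:untwist}, together
with $\vp(\TT_\alpha(M))\ge e$, proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Now $\alpha=1/2$ and $\ell=h$ is even. The preceding proof gives
$\UU(M)\in p^e\Zp$, so $\widetilde\UU(M)\in p^e\Zp$. By
Propositions~\ref{prop:bounds} and~\ref{prop:jet} and by \eqref{eq:parity}, the
first row of $\widetilde\Psi(M)$ lies in
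\[
 \bigl(\gamma(1+\lambda_pp^2M^2)+p^3M^4\OO,\quad p^3M^3\OO\bigr).
\]
Thus $\TT(pM)\equiv\gamma(1+\lambda_pp^2M^2)\TT(M)\pmod{p^{4e+3}}$. Take
$M=mp^{r-1}$.
\end{proof}

\begin{remark}\label{rem:special}
Let $p\ge5$ and let $\ell$ be odd. By \eqref{eq:psiodd}, the coefficient of $M$
in the upper left entry of $\Psi_\alpha$ is congruent to $\TT_\alpha(p)$ modulo
$p^2$, and the same holds for $\Psi_{\alpha'}$. Multiplying $\Psi_\alpha(p)$ by
$\Psi_{\alpha'}(1)$ gives
\begin{equation}\label{eq:special}
 \TT_\alpha(p^2)\equiv p^2+p\,\TT_\alpha(p)^2\pmod{p^4}.
\end{equation}
For example, $\TT_{1/4}(7)=7\cdot1579/2^{14}$ and $7\nmid1579$. So the modulus
in part~1 of Theorem~\ref{thm:family} is exact for $\alpha=1/4$, $p=7$, $m=1$
and $r=2$. The gain in Theorem~\ref{thm:main} comes from the permutation
symmetry at $\alpha=1/2$.
\end{remark}

\section{Numerical illustrations}

The following values play no part in the proofs, but they test the constants.
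For $p=7$ one finds $G_{24}\equiv15827\pmod{7^5}$, so that
\[
 \TT(49)-49\equiv3\cdot7^4\pmod{7^5}.
\]
This agrees with \eqref{eq:leading}, because $-E_4/3=-5/3\equiv3\pmod7$. In
contrast, $G_{24}-49$ is divisible only by $7^3$, as Corollary~\ref{cor:plain}
requires. For $p=3$,
\[
 \TT(9)-9=-3^3\cdot5141/2^{14}\equiv27\pmod{81},
\]
in agreement with \eqref{eq:leading3}. Finally, $\TT_{1/3}(5)=55/81$ and
$\TT_{1/3}(25)\equiv150\pmod{5^4}$, in agreement with \eqref{eq:special}.

\end{document}
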